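\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}

\title{Gromov width of the disk cotangent bundle of spheroids via areas of slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Ferreira, Ramos and Vicente for the Gromov width of the disk cotangent bundle of a spheroid. The embeddings are built by moving disks in the plane, and the only obstruction needed comes from Gromov's holomorphic spheres in $S^2\times S^2$.
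\end{abstract}

\section{Introduction}

Gromov \cite{Gr} discovered that volume does not determine how large a ball fits symplectically into a manifold. The size of the largest such ball is now called the Gromov width. For a symplectic four-manifold $(X,\omega)$ it is the number
\[c_{Gr}(X,\omega)=\sup\{a>0\mid (B^4(a),\omega_0)\hookrightarrow(X,\omega)\}.\]
Here $B^{2d}(a)=\{z\in\C^d\mid \pi|z|^2\le a\}$ carries the standard form $\omega_0$, and the arrow denotes a symplectic embedding.

We are interested in the open unit disk bundle $D^*\mathcal E(1,1,c)$ in the cotangent bundle of the spheroid
\[\mathcal E(1,1,c)=\{q\in\R^3\mid q_1^2+q_2^2+q_3^2/c^2=1\},\qquad c>0,\]
with the form $\omega_{can}=\sum_i dp_i\wedge dq_i$. Ferreira and Ramos \cite{FR} found its Gromov width for the round sphere $S^2=\mathcal E(1,1,1)$, and Ferreira, Ramos and Vicente \cite{FRV} found it for every $c$. Our purpose is to prove their formula by simpler means.

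The formula involves complete elliptic integrals. For $\kappa,\nu<1$, write $\Delta=\sqrt{1-\kappa\sin^2t}$ and
\[K(\kappa)=\int_0^{\pi/2}\frac{dt}{\Delta},\quad E(\kappa)=\int_0^{\pi/2}\Delta\,dt,\quad \Pi(\nu,\kappa)=\int_0^{\pi/2}\frac{dt}{(1-\nu\sin^2t)\Delta}.\]
From now on $\nu=1-1/c^2$. For $c<1/2$, denote by $j_0=j_0(c)$ the solution in $[0,1]$ of
\begin{equation}\label{eq:j0}
-jcK\bigl(\nu(1-j^2)\bigr)+\frac jc\,\Pi\bigl(\nu,\nu(1-j^2)\bigr)=\frac\pi4.
\end{equation}
Its existence and uniqueness are part of Lemma \ref{lem:g}. Put
\[\alpha(c)=8cE\bigl(\nu(1-j_0^2)\bigr)\ \text{ for }c<1/2,\qquad \beta(c)=4E(1-c^2)\ \text{ for }c>0.\]
A closed meridian has length $\beta(c)$. The function $\beta$ increases from $4$ to $\infty$, and $\beta(1)=2\pi$.

\begin{theorem}[{\cite{FRV}}]\label{thm:main}
For every $c>0$ we have $c_{Gr}(D^*\mathcal E(1,1,c),\omega_{can})=w(c)$, where
\[w(c)=\begin{cases}\alpha(c),&0<c<1/2,\\ 2\pi,&1/2\le c\le1,\\ \beta(c),&1<c<\beta^{-1}(4\pi),\\ 4\pi,&c\ge\beta^{-1}(4\pi).\end{cases}\]
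\end{theorem}

The proof in \cite{FRV} first identifies the complement of a fiber with a toric domain, using action-angle coordinates for a family of perturbed systems and Eliasson's normal form. For $c>1$ the balls are then supplied by Cristofaro-Gardiner's embedding theorem \cite{CG}. The upper bound is a computation of embedded contact homology capacities, which requires the actions, indices and linking numbers of closed geodesics. A second route to the upper bound is the recent work of Bimmermann and Sohn \cite{BS}, who determine the Hofer--Zehnder capacity for all ellipsoids in $\R^3$. Their upper bounds use neck-stretching and symplectic homology.

The proof below needs none of these tools. We squeeze $D^*\mathcal E(1,1,c)$ between a ball and a standard subset of $S^2\times S^2$, using only rotational symmetry and area-preserving maps of the plane.

\subsection{A family of planar disks}

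Let $J$ be the angular momentum about the vertical axis, on the cotangent bundle of any of the spheroids. For $0<|j|<1$, the quotient of $D^*\mathcal E(1,1,c)\cap J^{-1}(j)$ by rotations is a planar disk, which we call a slice. Slices can be moved independently of one another, subject only to their areas. The singular level $J=0$ never has to be moved, because a change of the radial coordinate on the base already puts it in the right place. Comparing areas gives the lower bound.

\begin{prop}\label{prop:ball}
If $a<w(c)$, then $B^4(a)\hookrightarrow D^*\mathcal E(1,1,c)$.
\end{prop}

The same method gives embeddings in the other direction. Let $D^*_RS^2$ be the open disk cotangent bundle of radius $R$ of the unit round sphere.

\begin{prop}\label{prop:round}\
\begin{enumerate}[label=(\alph*)]
\item If $c\le\beta^{-1}(4\pi)$ and $2\pi R>w(c)$, then $D^*\mathcal E(1,1,c)\hookrightarrow D^*_RS^2$.
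\item For every $c$ and all large $R$, we have $D^*\mathcal E(1,1,c)\hookrightarrow D^*_RS^2\cap\{|J|<1\}$.
\end{enumerate}
\end{prop}

The main point is part (a) for $c<1/2$, which appears to be new. It replaces an obstruction by an embedding, and it leaves only a statement about the round sphere.

\begin{prop}\label{prop:obstruction}
For every $R>0$,
\begin{enumerate}[label=(\alph*)]
\item $c_{Gr}(D^*_RS^2,\omega_{can})\le2\pi R$,
\item $c_{Gr}(D^*_RS^2\cap\{|J|<1\},\omega_{can})\le4\pi$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The width is at least $w(c)$ by Proposition \ref{prop:ball}. If $c\le\beta^{-1}(4\pi)$, parts (a) of Propositions \ref{prop:round} and \ref{prop:obstruction} bound it by every number larger than $w(c)$. For the remaining $c$, parts (b) bound it by $4\pi=w(c)$.
\end{proof}

\begin{rmk}
Let $c\le\beta^{-1}(4\pi)$. By Propositions \ref{prop:ball} and \ref{prop:round}(a), every normalized symplectic capacity that equals $2\pi$ on $D^*S^2$ equals $w(c)$ on $D^*\mathcal E(1,1,c)$. This applies to the Hofer--Zehnder capacity \cite{Bi}, in agreement with \cite{BS}.
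\end{rmk}

Several ingredients have earlier sources. The area of a slice is the function called $g_c$ in \cite{FRV}. Its convexity properties and its relation to $\alpha(c)$ were found there, and we rederive them. Lifting a family of planar maps is the basic step of symplectic folding \cite{LM,Sc}; see also \cite[\S7]{KS}. The ball for $c>1$ is a version of the diamond of Latschev, McDuff and Schlenk \cite{LMS}, which builds on \cite{Tr,Sc}. The embedding for $c<1/2$ was suggested by Symington's nodal trades and slides \cite{Sy}, and it plays the role that embeddings of L-shaped domains into cylinders play in \cite{GHR,CGH}. The double cover of $T^*S^2\setminus S^2$ by $\C^2\setminus\{0\}$ and the compactification of $D^*_RS^2$ to $S^2\times S^2$ are classical. See \cite{OU,Bi} for the latter, and \cite{AH} for a recent use of both in embedding problems for Katok's metrics.

\medskip
\noindent{\bf Structure of the paper:} Section \ref{sec:balls} explains how to move slices, computes their areas and proves Proposition \ref{prop:ball}. Section \ref{sec:round} contains the proofs of Propositions \ref{prop:round} and \ref{prop:obstruction}.

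\section{Balls in the disk cotangent bundles of spheroids}\label{sec:balls}

\subsection{Moving slices}

A \emph{disk} will mean a smoothly embedded closed disk in $\R^2$. We write $\sigma$ for the area form and $|V|$ for the area of $V$. A connected open set $V$ contains disks of every area less than $|V|$: fill most of $V$ with finitely many disjoint squares, join them into a tree by thin strips, and shrink the result. We begin with a standard consequence of Moser's argument.

\begin{lemma}\label{lem:plane}
Let $V'\subset V\subset\R^2$ be connected open sets, and let $D\subset V$ be a disk or a point with $|D|<|V'|$. Then an area-preserving isotopy with compact support in $V$ carries $D$ into $V'$.
\end{lemma}

\begin{proof}
We may assume that $D$ is a disk. Choose a disk $D'\subset V'$ of the same area. Since $V$ is connected, there is a compactly supported smooth isotopy $F_\tau$ of $V$ with $F_0=\mathrm{id}$ and $F_1(D)=D'$. Let $d\lambda=\sigma$ and $\eta_\tau=F_\tau^*\lambda-\lambda$. Then $\int_{\partial D}\eta_1=0$, so $\eta_1-dh$ vanishes on $T\partial D$ for some $h\in C_c^\infty(V)$. For each $\tau$, apply Moser's argument to the linear path from $\sigma$ to $F_\tau^*\sigma$, with the primitive $\eta_\tau-\tau\,dh$. This gives a compactly supported isotopy $\chi_\tau$ of $V$ such that $\chi_0=\mathrm{id}$ and $F_\tau\circ\chi_\tau$ preserves area. For $\tau=1$ the Moser vector field is tangent to $\partial D$, so $F_1(\chi_1(D))=D'$.
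\end{proof}

Let $\Sigma\subset\R^2$ be open and convex. Consider $M=\Sigma\times T^*S^1$ with coordinates $(z,\theta,j)$, where $\theta\in\R/2\pi\Z$, and with the form $\sigma+dj\wedge d\theta$. A set $A\subset M$ is \emph{invariant} if it is preserved by the translations in $\theta$. It is then determined by its \emph{slices} $A_j=\{z\mid(z,0,j)\in A\}$.

\begin{lemma}\label{lem:slices}
Let $A\subset M$ be compact and $U\subset M$ open, both invariant. Suppose that $A_t\subset U_t$ for some $t\in\R$, and that for every $j\ge t$:
\begin{enumerate}[label=(\roman*)]
\item $A_j$ is a disk, a point or empty, and $A_{j'}\subset A_j$ for $j'\ge j$;
\item if $A_j\ne\emptyset$, then $U_j$ is connected and $|U_j|>|A_j|$.
\end{enumerate}
Then there is a symplectomorphism $\Phi$ of $M$ that preserves $j$, is the identity on $\{j\le t\}$, and maps $A\cap\{j\ge t\}$ into $U$.
\end{lemma}

\begin{proof}
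Call $T\ge t$ \emph{good} if there is a smooth family $(\phi_j)_{j\in\R}$ of area-preserving diffeomorphisms of $\Sigma$, equal to the identity for $j\le t$ and independent of $j$ for $j\ge T$, such that $\phi_j(A_j)\subset U_j$ for $t\le j\le T$. The number $t$ is good. We claim that some good $T$ has $A_T=\emptyset$.

Suppose not. Since $A$ is compact, the good numbers have a finite supremum $T^*$, and $A_{T^*}\neq\emptyset$. Choose a disk $D\subset U_{T^*}$ with $|D|>|A_{T^*}|$. By compactness of $D$ and $A$, there is $\delta>0$ such that
\[D\subset U_j\quad\text{and}\quad|A_j|<|D|\qquad\text{whenever }|j-T^*|\le\delta.\]
Take a good $T>T^*-\delta$ and its family $\phi_j$. Lemma \ref{lem:plane} gives an area-preserving isotopy $(\psi_\tau)_{\tau\in[0,1]}$ of $U_T$ that carries $\phi_T(A_T)$ into $D$. Let $C\subset U_T$ be a compact set containing its support and $\phi_T(A_T)$. For some $\eta\in(0,\delta)$ we have $C\subset U_j$ for all $j\in[T,T+\eta]$. Let $\tau(j)$ rise smoothly from $0$ for $j\le T$ to $1$ for $j\ge T+\eta$. By (i), the map $\psi_{\tau(j)}\circ\phi_j$ sends $A_j$ into $C\subset U_j$ for $j\in[T,T+\eta]$, and into $D\subset U_j$ for $j\in[T+\eta,T^*+\delta]$. So $T^*+\delta$ is good, a contradiction.

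By the claim, there is a family with $\phi_j(A_j)\subset U_j$ for all $j\ge t$. Write $\partial_j\phi_j=X_j\circ\phi_j$ and $\sigma(X_j,\cdot)=dH_j$, where $H_j$ vanishes at a fixed base point of $\Sigma$. Put $H(z,j)=H_j(\phi_j(z))$. The map $(z,j)\mapsto\phi_j(z)$ pulls $\sigma$ back to $\sigma+dj\wedge dH$. Hence
\[\Phi(z,\theta,j)=\bigl(\phi_j(z),\,\theta-H(z,j),\,j\bigr)\]
is symplectic, and it has the required properties.
\end{proof}

Now fix $c$ and abbreviate $S=\mathcal E(1,1,c)$ and $\beta=\beta(c)$. Let $s\in(0,\beta/2)$ be the distance from the south pole and $\theta$ the longitude. The cotangent coordinates $(s,p_s,\theta,j)$ identify the complement of the two polar fibers in $T^*S$ with $M$, for $\Sigma=(0,\beta/2)\times\R$ and $\sigma=dp_s\wedge ds$. The angular momentum $J=p(\partial_\theta)$ equals $j$ on $M$ and vanishes on the polar fibers.

\begin{lemma}\label{lem:compare}
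Let $A\subset T^*S$ be compact and $U\subset T^*S$ open, both invariant under rotations, with $A\cap J^{-1}(0)\subset U$. Suppose that for every $j>0$ conditions (i) and (ii) hold, and that $A_{-j}=A_j$ and $U_{-j}=U_j$. Then a symplectomorphism of $T^*S$ preserving $J$ maps $A$ into $U$.
\end{lemma}

\begin{proof}
The compact set $A\setminus U$ misses $J^{-1}(0)$, so $A\cap\{|J|\le t\}\subset U$ for some $t>0$. Let $\Phi$ be given by Lemma \ref{lem:slices} for $A\cap\{J\ge t\}$ and $U\cap M$. Use $\Phi$ on $\{J>0\}$, its conjugate by $(\theta,j)\mapsto(-\theta,-j)$ on $\{J<0\}$, and the identity on $\{|J|<t\}$. These maps agree on the overlaps.
\end{proof}

\subsection{The areas of the slices}

Let $u(s)$ be the distance to the axis. The metric of $S$ is $ds^2+u^2d\theta^2$, so the slices of $D^*S$ are
\[G_j=\{(s,p_s)\mid p_s^2+j^2/u(s)^2<1\}.\]
They shrink as $|j|$ grows. The only critical point of $u$ is its maximum $u=1$. Thus the slice of the closed disk bundle is a disk with interior $G_j$ for $0<|j|<1$, a point for $|j|=1$, and empty for $|j|>1$. Let $g(j)=|G_j|$. This is a continuous even function with $g(0)=\beta$ and $g(1)=0$.

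\begin{lemma}\label{lem:g}
On $(0,1)$ the function $-g'$ runs monotonically from $2\pi$ to $2\pi c$, strictly so if $c\ne1$. If $c<1/2$, then \eqref{eq:j0} has a unique solution $j_0$, and
\[g'(j_0)=-\pi,\qquad 2g(j_0)+2\pi j_0=\alpha(c).\]
\end{lemma}

\begin{proof}
In terms of $x=q_3/c$ we have $u=\sqrt{1-x^2}$ and $ds=m(x)\,dx/u$, where $m(x)=\sqrt{c^2+(1-c^2)x^2}$. With $r=\sqrt{1-j^2}$, this gives
\begin{equation}\label{eq:g}
g(j)=2\int_{-r}^r\frac{m(x)\sqrt{r^2-x^2}}{1-x^2}\,dx=\iint_{x^2+\xi^2\le r^2}\frac{m(x)}{1-x^2}\,dx\,d\xi.
\end{equation}
Differentiate in polar coordinates, and then substitute $\tan\tau=j\tan t$:
\begin{equation}\label{eq:dg}
-g'(j)=4\int_0^{\pi/2}\frac{j\,m(r\sin t)}{1-r^2\sin^2t}\,dt=4\int_0^{\pi/2}m\left(\sqrt{\frac{1-j^2}{1+j^2\cot^2\tau}}\right)d\tau.
\end{equation}
As $j$ goes from $0$ to $1$, the last argument of $m$ decreases strictly from $1$ to $0$. Since $m(1)=1$ and $m(0)=c$, and $m$ is strictly monotone on $[0,1]$ unless $c=1$, the first assertion follows.

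Let $\kappa=\nu r^2$, so that $m(r\sin t)=c\Delta$. Differentiation gives
\begin{align*}
\frac{d}{dt}\arctan\frac{j\tan t}{c\Delta}&=\frac{j}{c\Delta}\left(\frac1{1-r^2\sin^2t}+\frac1{1-\nu\sin^2t}-1\right)\\
&=\frac{jc\Delta}{1-r^2\sin^2t}-\frac{jc}{\Delta}+\frac{j}{c\,(1-\nu\sin^2t)\Delta},
\end{align*}
where the second line uses $c^2\Delta^2=1+(c^2-1)(1-r^2\sin^2t)$. Integrating over $[0,\pi/2]$, we find that the left side of \eqref{eq:j0} equals $\pi/2+g'(j)/4$. By continuity this also holds at $j=0,1$. So \eqref{eq:j0} says that $g'(j)=-\pi$, which has exactly one solution when $c<1/2$. Finally, put $x=r\sin t$ in \eqref{eq:g} and use \eqref{eq:dg} to get
\[g(j)-jg'(j)=4\int_0^{\pi/2}c\Delta\,\frac{r^2\cos^2t+j^2}{1-r^2\sin^2t}\,dt=4cE(\kappa).\]
At $j=j_0$ this reads $g(j_0)+\pi j_0=\alpha(c)/2$.
\end{proof}

By Lemma \ref{lem:g}, the minimum of $2g+2\pi j$ on $[0,1]$ is attained at $j_0$ if $c<1/2$, and at $1$ if $1/2\le c\le1$. If $c>1$, then $g+4\pi j$ is concave on $[0,1]$, so its minimum is $\min(\beta,4\pi)$. Therefore
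\begin{equation}\label{eq:w}
w(c)=\begin{cases}\displaystyle\min_{0\le j\le1}\bigl(2g(j)+2\pi j\bigr),&c\le1,\\[2mm] \displaystyle\min_{0\le j\le1}\bigl(g(j)+4\pi j\bigr),&c>1.\end{cases}
\end{equation}

\subsection{Two ball embeddings}

Each line of \eqref{eq:w} corresponds to one way of placing a ball.

\begin{proof}[Proof of Proposition \ref{prop:ball} for $c\le1$]
We center the ball at the south pole. By \eqref{eq:w}, we have $a<2\beta$ and $a<2\pi$. Let $(r,\theta)$ be polar coordinates on $\R^2$, and set
\[s(r)=\int_0^r\sqrt{2\beta/\pi-x^2}\,dx.\]
This function is odd, has positive derivative for $\pi r^2<2\beta$, and reaches $\beta/2$ at $r=\sqrt{2\beta/\pi}$. Since $(s,\theta)$ are geodesic polar coordinates, $(r,\theta)\mapsto(s(r),\theta)$ is a diffeomorphism from $\{\pi r^2<2\beta\}$ onto the complement of the north pole. Regard $B^4(a)$ as a subset of $T^*\R^2$, and let $A\subset T^*S$ be its image under the cotangent lift. We apply Lemma \ref{lem:compare} to $A$ and $U=D^*S$.

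On $A\cap J^{-1}(0)$ we have
\[\|p\|^2=\frac{p_r^2}{s'(r)^2}\le\frac{a-\pi r^2}{2\beta-\pi r^2}<1,\]
where at $r=0$ we read $|p_r|$ as the Euclidean norm of the covector. So $A\cap J^{-1}(0)\subset U$.

For $j>0$, the slice $A_{\pm j}$ is the image of the convex set
\[\{(r,p_r)\mid r>0,\ r^2+p_r^2+j^2/r^2\le a/\pi\}\]
under the area-preserving map $(r,p_r)\mapsto(s(r),p_r/s'(r))$. So (i) holds. The slice is empty unless $j\le a/2\pi<1$. In that case let $v_-\le v_+$ be the roots of $v^2-av/\pi+j^2$. The substitution $v=r^2$ gives
\[|A_j|=\int_{v_-}^{v_+}\frac{\sqrt{(v_+-v)(v-v_-)}}{v}\,dv=\pi\left(\frac{v_-+v_+}2-\sqrt{v_-v_+}\right)=\frac a2-\pi j.\]
This is less than $g(j)$ by \eqref{eq:w}, so (ii) holds too.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ball} for $c>1$]
Here a product of two planar maps suffices. Write $w=w(c)\le4\pi$, and choose an integer $N\ge2$ so large that $\delta:=a/(N-1)<w/N$. For $1\le i\le N-1$, let
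\[j_i=\frac{iw}{4\pi N},\qquad V_i=\{(\theta,j)\mid0<\theta<2\pi,\ |j|<j_i\},\qquad W_i=G_{j_{N-i}}.\]
Both $(V_i)$ and $(W_i)$ are increasing sequences of connected open planar sets. We have $|V_i|=iw/N>i\delta$, and by \eqref{eq:w} also $|W_i|\ge w-4\pi j_{N-i}=iw/N>i\delta$.

There is an area-preserving diffeomorphism $\psi$ of the plane with $\psi(B^2(i\delta))\subset V_i$ for every $i$. Indeed, use Lemma \ref{lem:plane} to move the largest disk into $V_{N-1}$, then move the next one into $V_{N-2}$ by an isotopy supported in $V_{N-1}$, and so on. In the same way we get $\phi$ with $\phi(B^2(i\delta))\subset W_i$. The ball $B^4(a)$ is covered by the sets $B^2((N-i)\delta)\times B^2(i\delta)$, and $\phi\times\psi$ maps the $i$-th of them into $G_{j_i}\times V_i\subset D^*S$.
\end{proof}

\section{Comparison with the round sphere}\label{sec:round}

\subsection{Making the slices round}

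Let $n\colon T^*S^2\to\R$ be the norm of the unit round metric, and define
\[f(j)=|j|+\frac{g(j)}{2\pi}.\]

\begin{lemma}\label{lem:Y}
For every $\epsilon>0$, the manifold $D^*S$ embeds symplectically into
\[Y=\{n<f(J)+\epsilon,\ |J|<1\}\subset T^*S^2.\]
\end{lemma}

\begin{proof}
Let $\rho=\beta/2\pi=f(0)$. The map $(s,\theta)\mapsto(s/\rho,\theta)$ is a diffeomorphism $S\to S^2$, as it is linear in normal coordinates at both poles. Identify $T^*S$ with $T^*S^2$ by its cotangent lift, which preserves $J$ and the areas of slices. Let $A$ be the closure of $D^*S$, and let $U=\{n<f(J)+\epsilon\}$.

On $J^{-1}(0)$, the function $n$ is $\rho$ times the norm of $S$, so $A\cap J^{-1}(0)\subset U$. For the round sphere, Lemma \ref{lem:g} gives $|G_j|=2\pi(1-|j|)$ when $|j|\le1$. By scaling, the slice of $\{n<R\}$ at a level $|j|<R$ is connected and has area $2\pi(R-|j|)$. Thus $U_j$ is connected and $|U_j|=g(j)+2\pi\epsilon>|A_j|$. Now apply Lemma \ref{lem:compare}, and note that $|J|<1$ on $D^*S$.
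\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:round}, except for (a) with $c<1/2$]
Part (b) follows at once from Lemma \ref{lem:Y}. By Lemma \ref{lem:g}, the function $f$ is nondecreasing on $[0,1]$ if $c\le1$, and nonincreasing there if $c\ge1$. So the maximum of $2\pi f$ on $[-1,1]$ is $2\pi$ in the first case and $\beta$ in the second. This equals $w(c)$ for $1/2\le c\le\beta^{-1}(4\pi)$, and then $Y\subset D_R^*S^2$ for small $\epsilon$.
\end{proof}

\subsection{The embedding for $c<1/2$}

When $c<1/2$, the set $Y$ has two thin arms, along the two oriented equators, which may stick out of $D^*_RS^2$. We will push them inside by Lemma \ref{lem:slices}, applied to a different circle action. On the side $J>0$ it is generated by $2n-J$.

\begin{lemma}\label{lem:chart}
Give $\C\times T^*S^1$ the coordinates $(z,\vartheta,k)$, and let $y=|z|^2/2$. There is a symplectomorphism from $\{J>0\}\subset T^*S^2$ onto $\{k>2y\}\subset\C\times T^*S^1$ under which
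\begin{equation}\label{eq:nJ}
n=k-y,\qquad J=k-2y.
\end{equation}
\end{lemma}

\begin{proof}
Write $T^*S^2=\{(q,p)\in\R^3\times\R^3\mid|q|=1,\ q\cdot p=0\}$. The map $(q,p)\mapsto Z=4(nq-ip)$ identifies the complement of the zero section with $\{Z\in\C^3\setminus\{0\}\mid Z_1^2+Z_2^2+Z_3^2=0\}$. This cone is identified with $(\C^2\setminus\{0\})/\pm1$ by
\[\zeta=(z_1,z_2)\longmapsto Z=\bigl(z_1^2-z_2^2,\,-i(z_1^2+z_2^2),\,2z_1z_2\bigr).\]
Computing $|Z|^2$, $-\im(\bar Z_1Z_2)$ and $\im(\bar Z\cdot dZ)$ in both descriptions, we get
\[32n^2=2|\zeta|^4,\qquad16nJ=|z_1|^4-|z_2|^4,\qquad32n\,p\cdot dq=4|\zeta|^2\im(\bar\zeta\cdot d\zeta).\]
So $n=\frac14(|z_1|^2+|z_2|^2)$, $J=\frac14(|z_1|^2-|z_2|^2)$ and $p\cdot dq=\frac12\im(\bar\zeta\cdot d\zeta)$. On $\{J>0\}=\{|z_1|>|z_2|\}/\pm1$, define coordinates $(z,\vartheta,k)$ by
\[z_1=|z_1|e^{i\vartheta/2},\qquad z_2=ze^{3i\vartheta/2},\qquad k=\tfrac14(|z_1|^2+3|z_2|^2).\]
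They range over $\{k>2y\}$ and satisfy \eqref{eq:nJ}, and $p\cdot dq=k\,d\vartheta+\frac12\im(\bar z\,dz)$.
\end{proof}

We use \eqref{eq:nJ} to extend $n$ and $J$ to all of $\C\times T^*S^1$. Note that $y=n-J$ and $k=2n-J$.

\begin{proof}[Proof of Proposition \ref{prop:round}(a) for $c<1/2$]
For $\epsilon>0$, put
\[n_0=f(j_0)+\epsilon,\qquad y_0=n_0-j_0>0,\qquad t=n_0+y_0+\epsilon.\]
Lemma \ref{lem:g} gives $t=\alpha(c)/2\pi+3\epsilon$, so we can fix $\epsilon$ with $t<R$. It suffices to embed the set $Y$ of Lemma \ref{lem:Y} into $\{n<R\}$.

Let $Y_0=Y\cap\{n\le n_0\}$. Since $f$ is even and increases on $[0,1]$, the rest of $Y$ is the union of the two arms $Y_\pm=Y\cap\{n>n_0,\ \pm J>j_0\}$. On $[j_0,1]$ the function $f(j)-j$ decreases and $2f(j)-j$ increases, by Lemma \ref{lem:g}. Hence on $Y_+$
\begin{equation}\label{eq:arm}
y<f(J)-J+\epsilon\le y_0,\qquad k<2f(J)-J+2\epsilon\le1+2\epsilon<2n_0.
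\end{equation}
The last inequality holds because $f(j_0)\ge f(0)=\beta/2\pi>2/\pi>1/2$.

In $\C\times T^*S^1$, consider the invariant sets
\[A=\{y\le y_0,\ t\le k\le2n_0\},\qquad U=\{n_0<n<R\}.\]
All nonempty slices of $A$ are the same disk, of area $2\pi y_0$. For $k\ge t$, the slice $U_k=\{k-R<y<k-n_0\}$ is an open round disk or annulus, so it is connected, and
\[|U_k|=2\pi\bigl(\min(k,R)-n_0\bigr)>2\pi y_0.\]
Moreover $U_t=\{y<y_0+\epsilon\}$ contains $A_t$. Let $\Phi$ be the map given by Lemma \ref{lem:slices}, with $k$ in the role of $j$.

A point of $Y_+$ with $k\le t$ is fixed by $\Phi$, and it lies in $U$ because $n\le k<R$. Every other point of $Y_+$ lies in $A$, by \eqref{eq:arm}. So $\Phi(Y_+)\subset U$. As $\Phi$ preserves $k$, on $\Phi(Y_+)$ we also have $J=2n-k>2n_0-k>0$. Thus $\Phi(Y_+)$ stays in the chart of Lemma \ref{lem:chart}, and $\Phi$ embeds $Y_+$ into
\[\{n_0<n<R,\ J>0\}\subset T^*S^2.\]
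It fixes the points of $Y_+$ with $n<n_0+\epsilon$, since these have $k=n+y<t$.

The reflection of $S^2$ in a vertical plane lifts to a symplectomorphism that preserves $n$ and reverses $J$. Conjugating by it, we get an embedding of $Y_-$ into $\{n_0<n<R,\ J<0\}$, which is also the identity where $n<n_0+\epsilon$. The two embeddings therefore fit together smoothly with the identity of $Y_0$. The images of $Y_0$, $Y_+$ and $Y_-$ are disjoint, so we obtain a symplectic embedding $Y\hookrightarrow D^*_RS^2$.
\end{proof}

\subsection{Ball packings of $S^2\times S^2$}

We now state the one result on holomorphic curves that we need.

\begin{theorem}[Gromov \cite{Gr}, see also \cite{MS}]\label{thm:gromov}
Give $S^2\times S^2$ a product symplectic form for which both factors have area $\ell$, and fix any compatible almost complex structure. Then every point lies on a holomorphic sphere in the class $[S^2\times\mathrm{pt}]$, and any three points lie on a finite union of nonconstant holomorphic spheres whose classes add up to $[S^2\times\mathrm{pt}]+[\mathrm{pt}\times S^2]$.
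\end{theorem}

This bounds ball packings in the usual way \cite{Gr,MP}. Given disjoint embedded balls $B^4(a_i)$, choose an almost complex structure that is standard on each of them. By the monotonicity inequality, a closed holomorphic curve through the center of $B^4(a_i)$ has area at least $a_i$ in that ball. So one ball, respectively three disjoint balls, must satisfy
\begin{equation}\label{eq:pack}
a_1\le\ell,\qquad\text{respectively}\qquad a_1+a_2+a_3\le2\ell.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:obstruction}]
Let $P=\{v\in\R^3\mid|v|=R/2\}$, with the $SO(3)$-invariant form $dv_3\wedge d\theta$ of total area $\ell=2\pi R$. The moment maps of the $SO(3)$-actions on $P\times P$ and $T^*S^2$ are $v+v'$ and $q\times p$. Define $\iota\colon D^*_RS^2\to P\times P$ by
\[\iota(q,p)=\tfrac12\left(q\times p+\sqrt{R^2-n^2}\,q,\ \ q\times p-\sqrt{R^2-n^2}\,q\right).\]
This map is smooth, injective and equivariant, and it intertwines the moment maps. Hence the kernel of the difference between the pulled-back form and $\omega_{can}$ contains the tangent spaces of the orbits. Away from the zero section the orbits have codimension one, and a two-form whose kernel contains a hyperplane is zero. By continuity, $\iota$ is symplectic everywhere. The first inequality in \eqref{eq:pack} now gives (a).

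For (b) we may assume that $R>1$. The complement of the south pole in $P$ is symplectomorphic to an open round disk in $\C$, with $\pi|z|^2=2\pi(R/2-v_3)$. Thus $\{v_3+v_3'>1\}$ is symplectomorphic to the interior of $B^4(2\pi(R-1))$, and by symmetry so is $\{v_3+v_3'<-1\}$. Since $\iota$ carries $J$ to $v_3+v_3'$, both sets miss $\iota(\{|J|<1\})$. If $B^4(a)$ embeds into $D^*_RS^2\cap\{|J|<1\}$, the second inequality in \eqref{eq:pack} yields
\[a+4\pi(R-1)\le4\pi R,\]
that is, $a\le4\pi$.
\end{proof}

\begin{rmk}
The argument also covers Zoll spheres of revolution, the other family treated in \cite{FRV}. Scale such a sphere so that its geodesics have length $2\pi$. Its metric is then $m(x)^2dx^2/(1-x^2)+(1-x^2)\,d\theta^2$ with $m-1$ odd \cite[Corollary 4.16]{Be}. The odd part does not contribute to \eqref{eq:g}, so $g(j)=2\pi(1-j)$ on $[0,1]$. The proof for $c=1$ applies without change and gives the width $2\pi$.
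\end{rmk}

\begin{thebibliography}{99}

\bibitem{Gr} M. Gromov. Pseudo holomorphic curves in symplectic manifolds. \emph{Invent. Math.} 82 (1985), 307--347.

\bibitem{FR} B. Ferreira and V. G. B. Ramos. Symplectic embeddings into disk cotangent bundles. arXiv:2110.02312.

\bibitem{FRV} B. Ferreira, V. G. B. Ramos and A. Vicente. Gromov width of the disk cotangent bundle of spheres of revolution. arXiv:2301.08528.

\bibitem{CG} D. Cristofaro-Gardiner. Symplectic embeddings from concave toric domains into convex ones. \emph{J. Differential Geom.} 112 (2019), 199--232.

\bibitem{BS} J. Bimmermann and B. Sohn. Hofer--Zehnder capacity as a geodesic selector. arXiv:2608.20177.

\bibitem{Bi} J. Bimmermann. Hofer--Zehnder capacity of disc tangent bundles of projective spaces. arXiv:2306.11382.

\bibitem{LM} F. Lalonde and D. McDuff. The geometry of symplectic energy. \emph{Ann. of Math.} 141 (1995), 349--371.

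\bibitem{Sc} F. Schlenk. \emph{Embedding problems in symplectic geometry}. De Gruyter, 2005.

\bibitem{KS} Y. Karshon and J. Slimowitz. Shortening the Hofer length of Hamiltonian circle actions. arXiv:0912.0904.

\bibitem{LMS} J. Latschev, D. McDuff and F. Schlenk. The Gromov width of 4-dimensional tori. \emph{Geom. Topol.} 17 (2013), 2813--2853.

\bibitem{Tr} L. Traynor. Symplectic packing constructions. \emph{J. Differential Geom.} 42 (1995), 411--429.

\bibitem{Sy} M. Symington. Four dimensions from two in symplectic topology. In \emph{Topology and geometry of manifolds}, Proc. Sympos. Pure Math. 71, Amer. Math. Soc., 2003, 153--208.

\bibitem{GHR} J. Gutt, M. Hutchings and V. G. B. Ramos. Examples around the strong Viterbo conjecture. arXiv:2003.10854.

\bibitem{CGH} D. Cristofaro-Gardiner and R. Hind. On the agreement of symplectic capacities in high dimension. arXiv:2307.12125.

\bibitem{OU} J. Oakley and M. Usher. On certain Lagrangian submanifolds of $S^2\times S^2$ and $\C P^n$. \emph{Algebr. Geom. Topol.} 16 (2016), 149--209.

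\bibitem{AH} N. Adaloglou and J. Hauber. Quantitative symplectic topology of Katok's examples and equivariant symplectic embeddings. arXiv:2609.35209.

\bibitem{MS} D. McDuff and D. Salamon. \emph{$J$-holomorphic curves and symplectic topology}. Second edition, Amer. Math. Soc., 2012.

\bibitem{MP} D. McDuff and L. Polterovich. Symplectic packings and algebraic geometry. \emph{Invent. Math.} 115 (1994), 405--434.

\bibitem{Be} A. L. Besse. \emph{Manifolds all of whose geodesics are closed}. Springer, 1978.

\end{thebibliography}
\end{document}
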